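\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[final,allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the generalized Harnack inequality]{A short proof of the generalized Harnack inequality for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Julin's Harnack inequality for nonnegative solutions of
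\[
\diver(A(x)Du)=f(u),
\]
where $A$ is measurable and uniformly elliptic and $f\geq 0$ is an arbitrary nondecreasing function. In place of the measure of a level set we follow the radius of the largest ball which misses it. The classical growth lemma gives a difference inequality for this radius, and the theorem follows by telescoping that inequality twice.
\end{abstract}

\maketitle

\section{Introduction}

We consider the semilinear equation
\begin{equation}\label{pde}
\diver(A(x)Du)=f(u)
\end{equation}
in the ball $B_2\subset\R^n$. Here $A$ is a measurable field of symmetric matrices, and for some constants $0<\lambda\leq\Lambda$
\[
\lambda|\xi|^2\leq\la A(x)\xi,\xi\ra\leq\Lambda|\xi|^2\qquad\text{for all }\xi\in\R^n.
\]
Of the nonlinearity $f:\R\to[0,\infty)$ we require only that it is nondecreasing, so it may be discontinuous and may grow at any rate. We write
\[
F(t)=\int_0^t f(s)\,ds.
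\]
Our purpose is to give a short proof of the following theorem of Julin \cite[Theorem 1.1]{Julin}.

\begin{theorem}\label{main}
There is a constant $C=C(n,\lambda,\Lambda)$ such that every nonnegative solution $u\in W^{1,2}(B_2)$ of \eqref{pde} satisfies
\begin{equation}\label{harnack}
\int_m^M\frac{dt}{\sqrt{F(t)}+t}\leq C,\qquad\text{where }\ m=\inf_{B_1}u\ \text{ and }\ M=\sup_{B_1}u.
\end{equation}
The constant depends neither on $u$ nor on $f$.
\end{theorem}

For $f\equiv0$ this is Moser's Harnack inequality \cite{Moser61}. If the integrand in \eqref{harnack} is not integrable at zero, then $m=0$ forces $M=0$, so the theorem quantifies the strong minimum principle of V\'azquez \cite{Vaz} and Pucci and Serrin \cite{PS2000}. If the integrand is not integrable at infinity, then $m$ controls $M$. This hypothesis is a relative of the condition of Keller \cite{Keller} and Osserman \cite{Oss}. An earlier Harnack inequality of this kind in the plane is in \cite{PS2001}.

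Julin's proof develops the method of DiBenedetto and Trudinger \cite{DT} and rests on a differential inequality for the distribution function of $u$. To obtain it he approximates the equation by smooth ones, integrates over regular level sets, and combines the coarea formula, the relative isoperimetric inequality, Besicovitch coverings and an isoperimetric lemma for a local density function. Two De Giorgi iterations complete the argument. The theorem has been extended by Sirakov and Sobral \cite{SirSob} to operators with unbounded lower order coefficients, and by Guti\'errez and Mohammed \cite{GM} to Carnot groups. Both papers follow Julin's scheme, and we know of no proof which departs from it. We do not treat these extensions here.

The proof below works directly with the weak solution and needs no geometric measure theory and no covering theorem. It quotes three textbook facts: the local bound for subsolutions of linear equations, the continuity of solutions of linear equations, and the Poincar\'e inequality. In particular no Harnack or weak Harnack inequality is assumed.

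Here is the idea. Let $Q=\bar B_{3/2}$, and for $t\geq m$ put
\begin{equation}\label{rho}
E_t=\{x\in Q: u(x)\leq t\},\qquad \rho(t)=\max_{x\in Q}\dist(x,E_t).
\end{equation}
Thus $\rho(t)$ is the radius of the largest ball centred in $Q$ which misses $E_t$. On balls of radius at most a small multiple of $\sqrt{t/f(t)}$, the right hand side of \eqref{pde} is negligible below the level $t$. The linear growth lemma then shows that, for a fixed small $\kappa>0$, from any point of $E_{\kappa t}$ we can take a step of about this length towards any point of $Q$ and land in $E_t$. This gives
\begin{equation}\label{key}
\rho(\kappa t)-\rho(t)\geq\frac1{50}\min\Bigl\{\rho(\kappa t),\sqrt{\kappa t/f(t)}\Bigr\}.
\end{equation}
We use \eqref{key} twice. Above the level $M/2$, the distance which $\sup_{B_R}u$ needs in order to grow by a fixed factor is bounded by a multiple of the right hand side of \eqref{key}. These distances add up to at least $1/2$ and the left hand side telescopes, so $\rho(\kappa M/2)\geq c$. Below the level $M/2$ the minimum in \eqref{key} is therefore comparable to $\min\{1,\sqrt{t/f(t)}\}$. We integrate against $dt/t$, the left hand side telescopes again, and we arrive at \eqref{harnack}.

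The new ingredient is the use of $\rho$ and of \eqref{key}. The other ingredients are known. The growth lemma goes back to De Giorgi \cite{DG}, and we prove it by Moser's logarithmic method \cite{Moser60}. Deriving Harnack inequalities from a growth lemma, applied both to $u$ and to a constant minus $u$, is the approach of Landis \cite{Landis} and of Krylov and Safonov \cite{KS}; see also \cite{LZ}. Sirakov and Souplet \cite{SirSou} used linear weak Harnack estimates to prove a strong minimum principle of V\'azquez type. From \cite[Section 5]{Julin} we keep the device of summing the increments of the radii at which the maximum of $u$ grows by a fixed factor. Our Lemma \ref{sub} is a variant of \cite[Lemmas 4.1 and 4.3]{Julin}, with a shorter proof.

Section 2 contains the linear facts and the growth lemma. We prove \eqref{key} in Section 3, the estimate for subsolutions in Section 4, and Theorem \ref{main} in Section 5.

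\section{Preliminaries}

We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $Lv=\diver(A(x)Dv)$. All constants denoted by $c$ or $C$, with or without indices, are positive and depend only on $n,\lambda,\Lambda$. Adding dummy variables changes neither $m$ nor $M$, so we may assume $n\geq3$.

\begin{definition}
Let $U$ be open, $v\in W^{1,2}(U)$ and $g\in L^1_{loc}(U)$. We write $Lv\leq g$ if
\[
\int_U\la ADv,D\vphi\ra\,dx\geq-\int_U g\vphi\,dx\qquad\text{for all nonnegative }\vphi\in C_0^1(U),
\]
and $Lv\geq g$ if $L(-v)\leq-g$. We call $u$ a supersolution of \eqref{pde} if $Lu\leq f(u)$, a subsolution if $Lu\geq f(u)$, and a solution if both hold.
\end{definition}

When $g$ is locally bounded, every nonnegative $\vphi\in W^{1,2}(U)$ with compact support is an admissible test function, by density. We use the following standard facts.

\begin{itemize}
\item[(i)] \textbf{Local boundedness} \cite[Theorem 8.17]{GT}. If $h\in W^{1,2}(B_2)$ is nonnegative and $Lh\geq-1$, then $\sup_{B_1}h\leq C(\|h\|_{L^2(B_2)}+1)$.
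\item[(ii)] \textbf{Continuity} \cite[Theorem 8.22]{GT}. If $v\in W^{1,2}(U)$ and $Lv=g$ with $g$ locally bounded, then $v$ has a continuous representative.
\item[(iii)] \textbf{Poincar\'e inequality}. If $h\in W^{1,2}(B_2)$ vanishes on a set of measure at least $8^{-n}|B_2|$, then $\|h\|_{L^2(B_2)}\leq C\|Dh\|_{L^2(B_2)}$.
\end{itemize}

The function $u$ in Theorem \ref{main} satisfies $Lu\geq0$, so it is locally bounded by a rescaled form of (i). Hence $f(u)$ is locally bounded, and by (ii) we may take $u$ to be continuous in $B_2$.

The next statement is the classical growth lemma. It can be read off from the weak Harnack inequality \cite[Theorem 8.18]{GT}, but it is more elementary, and we include the proof. The constant $\kappa$ is fixed for the rest of the paper.

\begin{lemma}\label{growth}
There is $\kappa=\kappa(n,\lambda,\Lambda)\in(0,1/2)$ with the following property. Let $t>0$, and let $v\in W^{1,2}(B(x,4r))$ be continuous and nonnegative. Assume that $Lv\leq g$, where $g$ is bounded and $r^2g\leq\kappa t$ on $\{v<t\}$. If
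\[
|\{v\geq t\}\cap B(x,2r)|\geq8^{-n}|B_{2r}|,
\]
then $v>\kappa t$ in $B(x,r)$.
\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $r=t=1$. Let $G(s)=s-1-\log s$ for $0<s\leq1$ and $G(s)=0$ for $s>1$. Then $G$ is nonnegative and nonincreasing, $G'(s)=-(1/s-1)_+$ is locally Lipschitz, and $G''\geq(G')^2$ for $s\neq1$. Put $h=G(v+\kappa)$.

Given a nonnegative $\vphi\in C_0^1(B_4)$, we test $Lv\leq g$ with $\psi=-G'(v+\kappa)\vphi$. Since $0\leq\psi\leq\vphi/\kappa$ and $\psi=0$ on $\{v\geq1\}$, we have $g\psi\leq\vphi$. Using $G''\geq(G')^2$ we obtain
\begin{equation}\label{log}
\int\la ADh,Dh\ra\vphi\,dx+\int\la ADh,D\vphi\ra\,dx\leq\int\vphi\,dx.
\end{equation}
In particular $Lh\geq-1$. Now take $\vphi=\zeta^2$ in \eqref{log}, where $\zeta\in C_0^1(B_4)$ is a fixed cut-off function equal to one in $B_2$. Young's inequality gives $\|Dh\|_{L^2(B_2)}\leq C$. As $h$ vanishes on $\{v\geq1\}$, facts (iii) and (i) yield $h\leq C_0$ in $B_1$, with $C_0$ independent of $\kappa$. Choose $\kappa$ so small that $G(2\kappa)>C_0$. Then $v+\kappa>2\kappa$ in $B_1$.
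\end{proof}

\section{Estimates for supersolutions}

In this section $u\in W^{1,2}(B_2)$ is a continuous nonnegative supersolution of \eqref{pde} and $m=\inf_{B_1}u$. Because $f(u)\leq f(t)$ on $\{u<t\}$, Lemma \ref{growth} applies to $u$ at the level $t$ in every ball $B(x,4r)\Subset B_2$ with $r^2f(t)\leq\kappa t$.

Recall $Q$, $E_t$ and $\rho$ from \eqref{rho}. For $t\geq m$ the set $E_t$ is compact and nonempty. Hence $\rho$ is a nonincreasing function from $[m,\infty)$ to $[0,3]$. The following proposition is \eqref{key} in the form in which we use it.

\begin{proposition}\label{super}
Let $t>0$ and $\kappa t\geq m$. If $0<s\leq\rho(\kappa t)$ and $s^2f(t)\leq\kappa t$, then
\[
s\leq50\,\bigl(\rho(\kappa t)-\rho(t)\bigr).
\]
\end{proposition}

\begin{proof}
Put $r=s/25$, so that $r<1/8$. Fix $x\in Q$ and choose $y\in E_{\kappa t}$ with $|x-y|\leq\rho(\kappa t)$. Let $z\in Q$ be the point of the segment from $y$ to $x$ with $|z-y|=\min\{r,|x-y|\}$. Since $r\leq\rho(\kappa t)$, we have
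\[
|x-z|\leq\rho(\kappa t)-r.
\]
The set $S=Q\cap B(z,r/2)$ lies in $B(y,2r)$. It contains the ball of radius $r/4$ centred at $(1-r/6)z$, so $|S|\geq8^{-n}|B_{2r}|$. If $u>t$ held throughout $S$, then Lemma \ref{growth} in $B(y,4r)\Subset B_2$ would give $u(y)>\kappa t$, contrary to the choice of $y$. Therefore $S$ meets $E_t$, and
\[
\dist(x,E_t)\leq|x-z|+\frac r2\leq\rho(\kappa t)-\frac{s}{50}.
\]
Taking the maximum over $x\in Q$ finishes the proof.
\end{proof}

\section{Estimates for subsolutions}

If a subsolution nearly attains its supremum over a ball at the centre, then it is large on half of each of the smaller concentric balls. The energy inequality then limits the radius of the ball.

\begin{lemma}\label{sub}
Let $t>0$, and let $u\in W^{1,2}(B(x,R))$ be a continuous nonnegative subsolution of \eqref{pde} such that
\[
u(x)\geq2t\qquad\text{and}\qquad u\leq(2+\kappa)t\ \text{ in }B(x,R).
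\]
Then
\begin{equation}\label{density}
|\{u\geq t\}\cap B(x,2r)|\geq\tfrac12|B_{2r}|\qquad\text{for }0<r\leq R/4,
\end{equation}
and
\begin{equation}\label{radius}
R^2f(t)\leq C_1t.
\end{equation}
\end{lemma}

\begin{proof}
The function $v=(2+\kappa)t-u$ is nonnegative and satisfies $Lv\leq0$ and $v(x)\leq\kappa t$. By Lemma \ref{growth}, the set $\{v\geq t\}$ fills less than the fraction $8^{-n}$ of $B(x,2r)$. Outside this set $u>t$, which proves \eqref{density}.

Let $\zeta\in C_0^1(B(x,R))$ satisfy $\zeta=1$ in $B(x,R/2)$ and $|D\zeta|\leq4/R$. Testing with $u\zeta^2$ gives
\[
\int f(u)u\zeta^2\leq-\int\zeta^2\la ADu,Du\ra-2\int u\zeta\la ADu,D\zeta\ra
\leq\int u^2\la AD\zeta,D\zeta\ra\leq Ct^2R^{n-2}.
\]
By \eqref{density} with $r=R/4$ and the monotonicity of $f$, the first integral is at least $\frac12tf(t)|B_{R/2}|$. This proves \eqref{radius}.
\end{proof}

\section{Proof of the main theorem}

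\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The integrand in \eqref{harnack} is at most $1/t$. So the interval $(m,2m/\kappa)$, which is empty if $m=0$, contributes at most $\log(2/\kappa)$. We may thus assume that $M>2m/\kappa$, and it remains to bound the integral over $(2m/\kappa,M)$. Put $T=M/2$, so that $\kappa T>m$.

We first show that
\begin{equation}\label{large ball}
\rho(\kappa T)\geq c_1.
\end{equation}
Let $q=1+\kappa/2$ and $t_k=q^kT$ for $k\geq0$. Let $R_k$ be the largest number in $[0,3/2]$ such that $u<2t_k$ in $B_{R_k}$, where $B_0=\emptyset$. The sequence $(R_k)$ is nondecreasing. We have $R_0\leq1$ because $u$ takes the value $M=2t_0$ in $\bar B_1$, and $R_k=3/2$ for large $k$ because $u$ is bounded in $Q$. We claim that
\begin{equation}\label{increment}
R_{k+1}-R_k\leq C\bigl(\rho(\kappa t_k)-\rho(t_k)\bigr).
\end{equation}

We may assume that $R=R_{k+1}-R_k$ is positive. Then $R_k<3/2$, so by continuity there is a point $x$ with $|x|=R_k$ and $u(x)\geq2t_k$. In the ball $B(x,R)\subset B_{R_{k+1}}$ we have $u<2t_{k+1}=(2+\kappa)t_k$. Hence Lemma \ref{sub} applies with $t=t_k$. Set
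\[
s=R\,\min\bigl\{1/4,\sqrt{\kappa/C_1}\bigr\}.
\]
By \eqref{radius} we have $s^2f(t_k)\leq\kappa t_k$. By \eqref{density} and Lemma \ref{growth}, both with $r=s$, we have $u>\kappa t_k$ in $B(x,s)$, and therefore $s\leq\rho(\kappa t_k)$. Proposition \ref{super} now gives \eqref{increment}.

Let $N$ be the least integer with $\kappa q^N\geq1$. Then $t_k\leq\kappa t_{k+N}$, and so $\rho(t_k)\geq\rho(\kappa t_{k+N})$. Summing \eqref{increment} we find
\[
\frac12\leq\sum_{k=0}^\infty(R_{k+1}-R_k)\leq C\sum_{k=0}^\infty\bigl(\rho(\kappa t_k)-\rho(\kappa t_{k+N})\bigr)\leq CN\rho(\kappa T).
\]
Since $N$ depends only on $\kappa$, this proves \eqref{large ball}.

We turn to the levels $m/\kappa<t\leq T$. Put $c_2=\min\{c_1,\sqrt\kappa\}$ and
\[
s=\frac{c_2\,t}{\sqrt{F(2t)}+t}.
\]
By \eqref{large ball} we have $s\leq c_1\leq\rho(\kappa t)$. The monotonicity of $f$ gives $tf(t)\leq F(2t)$, and hence $s^2f(t)\leq\kappa t$. Proposition \ref{super} therefore yields
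\[
\frac1{\sqrt{F(2t)}+t}\leq\frac{50}{c_2}\,\frac{\rho(\kappa t)-\rho(t)}{t}.
\]
We integrate this over $(a,T)$, where $m/\kappa<a<T$, and use $0\leq\rho\leq3$:
\[
\begin{split}
\int_{2a}^M\frac{d\tau}{\sqrt{F(\tau)}+\tau}
&\leq2\int_a^T\frac{dt}{\sqrt{F(2t)}+t}
\leq\frac{100}{c_2}\int_a^T\frac{\rho(\kappa t)-\rho(t)}{t}\,dt\\
&=\frac{100}{c_2}\left(\int_{\kappa a}^{a}\frac{\rho(t)}{t}\,dt-\int_{\kappa T}^{T}\frac{\rho(t)}{t}\,dt\right)
\leq\frac{300}{c_2}\log\frac1\kappa.
\end{split}
\]
Letting $a$ decrease to $m/\kappa$ gives the required bound, also in the case $m=0$.
\end{proof}

\end{document}
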